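# Collaborative filtering based on nonnegative/binary matrix factorization with fewer ratings per item than features

Claude

*Autonomous unpublished manuscript*

## Abstract

Nonnegative/binary matrix factorization (NBMF) with a mask on the unrated entries has been reported to predict ratings about as accurately as nonnegative matrix factorization (NMF). We prove that its advantage can be unbounded, and we determine how many ratings it needs. In a planted model with $k$ binary features of entropy $s$ and noise variance $\sigma^2$, prediction has a sharp threshold at $d_*=2ks/\ln(k/\sigma^2)=o(k)$ ratings per item. Above the threshold, minimizing the masked NBMF objective predicts almost all entries to within the noise level, although both factors are unknown. The number of ratings per user required for this is optimal up to logarithmic factors. Below the threshold, no method improves on user and item offsets. With $o(k)$ ratings per item, regularized NMF does not improve on these offsets on either side of the threshold. For large catalogs, we also give an algorithm that reaches the threshold and recovers the binary factor exactly with one batch of Ising ground-state computations.

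## I. Introduction

A recommendation system must predict many missing ratings from a few observed ones. Matrix factorization does this by approximating the rating matrix of $n$ users and $m$ items by a product $WH$ with $k$ features. Both factors are nonnegative in NMF [1]. In NBMF, $H$ is also binary, so its update can be assigned to an Ising machine [2]. Reverse annealing [3] and relaxation-based initial states [4] have improved this update for dense image data.

Terui et al. [5] adapted NBMF to collaborative filtering by masking the unrated entries. In their experiments, its root mean squared error (RMSE) was close to that of NMF, and a low-latency Ising machine made the alternating updates faster. They suggested that the binary constraint resists overfitting. Their evidence is empirical, however, and NMF was more accurate in several cases.

Existing theory does not explain when the binary constraint helps with sparse data. The exact factorization results of Refs. [6,7] concern fully observed matrices. With $N$ noisy entries and a dense binary factor, the error bounds of Soni et al. [8] and Klopp et al. [9] scale as $(n+m)k/N$, up to logarithms. This is also the rate for a general rank-$k$ matrix, and these bounds become trivial when an item has fewer than $k$ ratings. Blind compressed sensing [10] goes below $k$ observations per column by assuming sparse coefficients. One-sided completion [11] uses two observations per column, but it estimates the shared subspace rather than the missing entries. Replica predictions are available when all dimensions are proportional [12].

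If $W$ were known, each item would pose a binary regression problem. Sharp thresholds for such problems are known for pooled data [13] and sparse regression [14], and our $d_*$ has the same form: entropy divided by information per measurement. The difficulty in collaborative filtering is that $W$ is fitted to the same sparse data.

In this paper, we show that an unknown $W$ does not move the threshold, and that the objective of Ref. [5] attains it. Above the threshold, the term $mk/N$ disappears from the error bound. The proof starts from the exponential-moment method of Barron and Cover [15]. Its new step exchanges the sums over the true and the fitted binary columns, which cancels the entropy of $H$. We also prove that regularized NMF fails on the same data, and we give an algorithm that needs no repeated communication with the Ising machine. All results are theoretical.

## II. Problem formulation

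The noiseless rating matrix is $V^*=W^*H^*$. The entries of $W^*\in[0,1]^{n\times k}$ are uniform on $[0,1]$. The entries of $H^*\in\{0,1\}^{k\times m}$ equal 1 with a fixed probability $\rho\in(0,1/2]$. Item $j$ is rated by a uniformly random set $S_j$ of $d$ users, and we observe

$$
Y_{ij}=V^*_{ij}+\xi_{ij}\quad(i\in S_j),\qquad \xi_{ij}\sim\mathcal N(0,\sigma^2).
$$

All these random choices are independent. There are $N=md$ ratings, and the filling rate is $d/n$.

We write $w_i$ for row $i$ of $W$ and $h_j$ for column $j$ of $H$, both as vectors in $\mathbb R^k$. The rows indexed by $S$ form the matrix $W_S$. For binary vectors, $|h|$ is the number of ones and $|g-h|$ is the Hamming distance. Let $\pi$ be the law of a column of $H^*$, and put

$$
v=\rho(1-\rho),\qquad s=-\rho\ln\rho-(1-\rho)\ln(1-\rho),\qquad \Sigma=\mathbb E_\pi[hh^\top]=vI+\rho^2\mathbf 1\mathbf 1^\top .
$$

The signal-to-noise parameter and the threshold are

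$$
\Lambda=\frac{k}{\sigma^2},\qquad d_*=\frac{2ks}{\ln\Lambda}.
$$

For example, $d_*\sim 2k/\log_2k$ when $\rho=1/2$ and $\sigma$ is constant.

## III. Methods

### A. Masked objective and Ising formulation

Following Ref. [5], masked NBMF minimizes

$$
F(W,H)=\sum_{j=1}^m f_j(W,h_j)+\lambda_1\|W\|_F^2,\qquad
f_j(W,g)=\sum_{i\in S_j}(Y_{ij}-w_i\cdot g)^2+\lambda_2\|g\|^2 \tag{1}
$$

over $W\in[0,1]^{n\times k}$ and $H\in\{0,1\}^{k\times m}$. Masked NMF minimizes the same function over nonnegative real matrices.

For fixed $W$, the function $f_j$ is an Ising energy in the $k$ spins $2g_l-1$. The $m$ Ising problems are independent, so they can be submitted in one batch.

### B. One-round algorithm

Steps 1–3 below estimate $W^*$ without estimating any column of $H^*$. They combine the co-rating idea of Ref. [11] with the multi-view moment method for independent component analysis [16].

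Order the raters of each item at random. Let $i_1,\dots,i_4$ be the first four, and let $y_1,\dots,y_4$ be their ratings. Divide the items into three groups of nearly equal size, and let $\langle\cdot\rangle_q$ denote the average over group $q$.

1. **Subspace.** Let the columns of $U$ be the top $k$ left singular vectors of $\hat C=(n-1)\langle y_1y_2\,e_{i_1}e_{i_2}^\top\rangle_1$, where $e_i$ is a coordinate vector. Put $u_i=\sqrt n\,U^\top e_i$. For each item, put $x_p=y_pu_{i_p}$.

2. **Features.** Treat the symmetrized tensors $\langle x_1\otimes\dots\otimes x_p\rangle_2$, $p\le4$, as the moments of a random vector $x$. Compute its mean $\mu$ and covariance $K$. With $z=K^{-1/2}(x-\mu)$, compute
$$
Q=\begin{cases}\mathbb E[(\zeta\cdot z)zz^\top]&(\rho<1/2),\\ \mathbb E[(z^\top\Gamma z)zz^\top]-(\operatorname{tr}\Gamma)I-\Gamma-\Gamma^\top&(\rho=1/2),\end{cases}
$$
where the vector $\zeta$ and the matrix $\Gamma$ are drawn once with independent standard Gaussian entries. Let $o_l$ be the unit eigenvectors of $Q$. Form $\hat A$ with columns $\pm v^{-1/2}K^{1/2}o_l$, choosing the signs so that $\hat A^{-1}\mu$ is positive.

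3. **Users.** For each $i$, estimate the mean of $n\,\mathbf 1\{i_1=i\}\,y_1x_2$ from group 3 by the coordinatewise median of $\lceil24\ln(nm)\rceil$ block averages. Multiply the estimate by $(\hat A\Sigma)^{-1}$ and project it onto $[0,1]^k$. This gives row $i$ of $W^{(0)}$.

4. **Update of $H$.** For every item, let $\hat h_j$ be a ground state of $f_j(W^{(0)},\cdot)$.

5. **Update of $W$.** Let $\hat W$ minimize $F(\cdot,\hat H)$ with $\lambda_1=0$.

All steps other than the Ising minimization take polynomial time.

### C. Parameter settings and evaluation

Fix $\gamma,\varepsilon\in(0,1)$ and put $\ell=\ln(nm)$. We let $k\to\infty$ under the conditions

$$
n/k\to\infty,\qquad m/k\to\infty,\qquad k^\gamma\le\Lambda\le k^{1/\gamma},\qquad \ell\le k^{\gamma/4}. \tag{2}
$$

These conditions allow constant noise, and they imply $d_*=\Theta(k/\ln k)$. Constants may depend on $\rho,\gamma,\varepsilon$. "With high probability" (w.h.p.) means with probability tending to one, and $x\gg y$ means $x/y\to\infty$. For NBMF, we take

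$$
0\le\lambda_1\le\sigma^2\ell,\qquad \lambda_2=4\sigma^2\ln\frac{1-\rho}{\rho}. \tag{3}
$$

We evaluate a prediction $\hat V$ by its RMSE and by a capped error:

$$
R(\hat V)^2=\frac{\|\hat V-V^*\|_F^2}{nm},\qquad
D(\hat V)=\frac1{nm}\sum_{i,j}\min\Big\{1,\frac{(\hat V_{ij}-V^*_{ij})^2}{\sigma^2}\Big\}.
$$

Thus $D\to0$ means that almost all entries are predicted to within $o(\sigma)$.

Each $V^*_{ij}$ is the sum of a user offset, an item offset, and the interaction $\sum_l(W^*_{il}-\frac12)(H^*_{lj}-\rho)$. The interaction has variance

$$
R_0^2=vk/12 .
$$

Hence $R_0$ is the RMSE of a predictor that knows both offsets but does no personalization.

## IV. Results and discussion

### A. Preliminary estimates

We use standard concentration inequalities [17,18] and matrix perturbation bounds [19]. Let

$$
\mathcal H=\{h\in\{0,1\}^k:\ \big||h|-\rho k\big|\le k^{2/3}\}.
$$

For $h\in\mathcal H$ we have $\pi(h)=e^{-ks+o(k)}$, so $|\mathcal H|\le e^{ks+o(k)}$. By Eq. (2) and union bounds, w.h.p. all $h_j^*$ lie in $\mathcal H$ and all $|\xi_{ij}|\le k$. Every NBMF residual $Y_{ij}-w_i\cdot g$ is then at most $2k$ in absolute value.

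Let $P_n=I-\mathbf 1\mathbf 1^\top/n$, and let $\sigma_k(\cdot)$ denote the $k$th singular value. W.h.p.,

$$
\sigma_k(W^*)\ge\sigma_k(P_nW^*)\ge(1-o(1))\sqrt{n/12},\qquad
\sigma_k(H^*)\ge\sigma_k(H^*P_m)\ge(1-o(1))\sqrt{vm}. \tag{4}
$$

This holds because the sample covariance of $n\gg k$ independent sub-Gaussian vectors in $\mathbb R^k$ converges in operator norm [17].

We also use Maclaurin's inequality: the expected product of $p$ nonnegative numbers, sampled without replacement from a list, is at most the $p$th power of the mean of the list.

Fix $\alpha\in(0,1)$ with $\alpha\ln(e/(\alpha\rho))\le\varepsilon s/6$. Then

$$
\frac{\pi(g)}{\pi(h)}\le\rho^{-|g-h|},\qquad \binom kr\rho^{-r}\le e^{\varepsilon ks/6}\quad(r\le\alpha k). \tag{5}
$$

**Lemma 1.** *Let $\psi_r=(1+r/(768\sigma^2))^{-1/2}$.*

*(a) If $w$ is uniform on $[0,1]^k$, then $\mathbb E\exp[-(w\cdot(g-h))^2/(64\sigma^2)]\le\psi_{|g-h|}$ for all binary $g,h$.*

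*(b) If $t\ge(1+\varepsilon/2)d_*$ and $h\in\mathcal H$, then for some $c>0$ and all large $k$,*

$$
\sum_{g\ne h}\Big(\frac{\pi(g)}{\pi(h)}+\mathbf 1\{g\in\mathcal H\}\Big)\psi_{|g-h|}^{\,t}\le\exp(-ck^{\gamma/2}).
$$

*Proof.* (a) Let $r=|g-h|\ge1$. Every hyperplane section of the unit cube has volume at most $\sqrt2$ [20], so $w\cdot(g-h)$ has density at most $\sqrt{2/r}$. Among such densities, the expectation is largest for the uniform density of this height centered at zero. With $\tau^2=r/(512\sigma^2)$, it is therefore at most

$$
\frac1\tau\int_0^\tau e^{-x^2}dx\le\frac1\tau\int_0^\tau(1+2x^2/3)^{-3/2}dx=(1+2\tau^2/3)^{-1/2}=\psi_r .
$$

(b) We have

$$
\psi_r^{\,t}\le\exp\Big[-(1+\varepsilon/2)\,ks\,\frac{\ln(1+r\Lambda/(768k))}{\ln\Lambda}\Big].
$$

The weights in parentheses sum to at most $e^{ks+o(k)}$. Those at distance $r$ sum to at most $2\binom kr\rho^{-r}$. We consider three ranges of $r$.

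- If $r\ge\alpha k$, then $\psi_r^t\le e^{-(1+\varepsilon/2-o(1))ks}$. This range contributes $e^{-\Omega(k)}$.
- If $k/\sqrt\Lambda\le r<\alpha k$, the ratio of logarithms is at least $1/3$, so $\psi_r^t\le e^{-ks/3}$. By Eq. (5), this range also contributes $e^{-\Omega(k)}$.
- If $1\le r<k/\sqrt\Lambda$, concavity shows that the ratio is at least $r\sqrt\Lambda/(3k)$. This range contributes at most $2\sum_{r\ge1}(k\rho^{-1}e^{-s\sqrt\Lambda/3})^r$.

The claim follows because $\sqrt\Lambda\ge k^{\gamma/2}$. ∎

### B. Accuracy of masked NBMF

The first theorem applies to every factorization whose objective value is nearly as low as that of the true factors, however it was found.

**Theorem 1.** *Let $d\ge(1+\varepsilon)d_*$. There is a constant $C$ such that the following holds w.h.p. For every $\delta\ge0$ and every NBMF pair with $F(W,H)\le F(W^*,H^*)+\delta\sigma^2N$,*

$$
D(WH)\le C\Big(\delta+\frac{nk\ell}{N}\Big). \tag{6}
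$$

*In particular, every global minimizer satisfies Eq. (6) with $\delta=0$.*

*Proof.* Put $t=\lceil(1+\varepsilon/2)d_*\rceil$ and $\kappa=(d-t)/(2n)$. For large $k$, we have $\varepsilon d/(10n)\le\kappa\le1/2$. Let $T_j$ be a uniformly random $t$-subset of $S_j$.

*Step 1: a packing bound.* Call $h$ *$T$-isolated* if $h\in\mathcal H$ and

$$
\sum_{g\in\mathcal H\setminus\{h\}}\exp\Big[-\frac{\|W^*_T(g-h)\|^2}{64\sigma^2}\Big]\le\frac1m .
$$

By Lemma 1 and Markov's inequality, every $h_j^*$ is $T_j$-isolated, except with probability $o(1)+m^2e^{-ck^{\gamma/2}}=o(1)$.

For every $W^*$, every $T$, and every $z\in\mathbb R^t$,

$$
\sum_{h\ T\text{-isolated}}\exp\Big[-\frac{\|W_T^*h-z\|^2}{16\sigma^2}\Big]\le1+\frac1m. \tag{7}
$$

To see this, let $h_0$ be an isolated vector for which $W_T^*h_0$ is nearest to $z$. Its term is at most 1. Every other isolated $h$ satisfies $\|W^*_Th-z\|\ge\|W_T^*(h-h_0)\|/2$, so the remaining terms sum to at most $1/m$.

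*Step 2: one item.* Condition on $W^*$ and fix a candidate $W$. Write

$$
\Delta_i(g,h)=w_i\cdot g-w_i^*\cdot h,\qquad b(x)=1-e^{-x^2/(8\sigma^2)},
$$

and define

$$
Z_j=\mathbf 1\{h_j^*\text{ is }T_j\text{-isolated}\}\sum_{g\in\{0,1\}^k}\exp\Big[-\frac{f_j(W,g)-f_j(W^*,h_j^*)}{4\sigma^2}+\kappa\sum_{i=1}^nb(\Delta_i(g,h_j^*))\Big].
$$

We claim that $\mathbb EZ_j\le1+1/m$. Fix $h_j^*=h$, $T_j=T$, and $g$, and abbreviate $b_i=b(\Delta_i)$. We have

$$
f_j(W,g)-f_j(W^*,h)=\sum_{i\in S_j}(\Delta_i^2-2\xi_{ij}\Delta_i)+\lambda_2(|g|-|h|).
$$

By Eq. (3), averaging the term indexed by $g$ over the noise gives

$$
\frac{\pi(g)}{\pi(h)}\;e^{\kappa\sum_ib_i}\prod_{i\in S_j}(1-b_i).
$$

The set $S_j\setminus T$ is uniform among the users outside $T$. Maclaurin's inequality gives

$$
\mathbb E\prod_{i\in S_j\setminus T}(1-b_i)\le\exp\Big[-\frac{d-t}{n-t}\sum_{i\notin T}b_i\Big]\le e^{-\kappa\sum_{i\notin T}b_i}.
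$$

For $i\in T$, we have $e^{\kappa b_i}(1-b_i)\le e^{-\Delta_i^2/(16\sigma^2)}$, because $b_i\le\Delta_i^2/(8\sigma^2)$ and $\kappa\le1/2$.

Now average over $h\sim\pi$. The factor $\pi(h)$ cancels, and we may sum over $h$ before $g$:

$$
\mathbb EZ_j\le\mathbb E_T\sum_g\pi(g)\sum_{h\ T\text{-isolated}}\exp\Big[-\frac{\|W_T^*h-W_Tg\|^2}{16\sigma^2}\Big]\le1+\frac1m .
$$

The last inequality is Eq. (7) with $z=W_Tg$. It requires no property of the candidate $W$.

*Step 3: all factorizations.* The items are independent given $W^*$, so $\mathbb E\prod_jZ_j\le e$. Let $\mathcal G$ be the grid in $[0,1]^{n\times k}$ with mesh $\eta=\sigma^2/(4k^2nm)$. Then $\ln|\mathcal G|=O(nk\ell)$. With probability at least $1-e/k$, we have $\prod_jZ_j\le k|\mathcal G|$ for all $W\in\mathcal G$.

Given any binary $H$, keep only the term $g=h_j$ in each $Z_j$. This shows that w.h.p., for all $W\in\mathcal G$ and all $H$,

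$$
\kappa\sum_{i,j}b\big((WH-V^*)_{ij}\big)\le\frac1{4\sigma^2}\sum_j\big[f_j(W,h_j)-f_j(W^*,h_j^*)\big]+\ln(k|\mathcal G|). \tag{8}
$$

Rounding an arbitrary $W$ to the grid changes each entry of $WH$ by at most $k\eta$. It therefore changes $\sum_jf_j$ by at most $4k^2\eta N\le\sigma^2$, and the left side by at most $1/16$. Hence Eq. (8) holds for all $W$ after adding 1 to the right side.

For a pair as in the theorem, the sum on the right is at most $\delta\sigma^2N+\lambda_1nk$. Finally, $b(x)\ge\frac19\min\{1,x^2/\sigma^2\}$ and $\kappa nm\ge\varepsilon N/10$. These bounds give Eq. (6). ∎

For global minimizers, Theorem 1 has three consequences.

- If $N/n\gg k\ell$, then $D(WH)\to0$.
- Since all entries lie in $[0,k]$, we have $R(WH)^2\le k^2D(WH)\le Cnk^3\ell/N$.
- By Hoeffding's inequality, w.h.p. all $V^*_{ij}$ lie in the rating range $\rho k/2\pm\sqrt{k\ell}$. Clipping the predictions to this range gives $R^2\le4k\ell D(WH)$. This is $o(R_0^2)$ once $N/n\gg k\ell^2$.

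The theorem can also certify the output of a heuristic solver. For example, take $\rho=1/2$ and $\lambda_1=0$, so that $F(W^*,H^*)=(1+o(1))\sigma^2N$. If $N/n\gg k\ell$, then any NBMF with training RMSE at most $(1+o(1))\sigma$ has $D\to0$.

### C. Optimality of the number of ratings

**Theorem 2.** *(a) If $d\le(1-\varepsilon)d_*$, then every estimator, even one that is given $W^*$, satisfies*

$$
\mathbb E R(\hat V)^2\ge(1-o(1))R_0^2,\qquad \mathbb ED(\hat V)\to1 .
$$

*(b) If $N/n\le k/4$, then every estimator, even one that is given $H^*$, satisfies $\mathbb ER(\hat V)^2\ge R_0^2/9$ for large $k$.*

*Proof.* Condition on the sets $S_j$ throughout.

(a) Fix an item with true column $h$, ratings $y$, and $B=W^*_{S_j}$. Let $\phi$ be the density of $\mathcal N(0,\sigma^2I_d)$, and let $p(y)=\sum_g\pi(g)\phi(y-Bg)$. Given $W^*$ and all ratings, the posterior law of $h$ is $\pi(g)\phi(y-Bg)/p(y)$. Draw $h'$ from this law, conditionally independently of $h$. We claim that for every fixed $\beta>0$,

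$$
\Pr\{|h-h'|\le(2v-\beta)k\}\to0. \tag{9}
$$

Let $\mathcal B\subset\mathbb R^d$ be the ball with center $(\rho k/2)\mathbf 1$ and radius $\sqrt{dk}\,\ln k$. Each coordinate of $y$ has variance at most $2k$, so $y\in\mathcal B$ w.h.p. Since $d=O(k/\ln k)$,

$$
\operatorname{vol}\mathcal B\le(\sqrt{2\pi ek}\,\ln k)^d=k^{d/2}e^{o(k)}.
$$

The event that $y\in\mathcal B$ and $p(y)<1/(k\operatorname{vol}\mathcal B)$ has probability at most $1/k$. Moreover, Gaussian convolution and Lemma 1(a) give $\mathbb E[\phi(y-Bg)\mid h]\le(\psi_{|g-h|}/\sigma)^d$. The probability in Eq. (9) is therefore at most

$$
o(1)+e^{o(k)}\max_{h\in\mathcal H}\ \sum_{g:\,|g-h|\le(2v-\beta)k}\pi(g)\big(\sqrt\Lambda\,\psi_{|g-h|}\big)^d .
$$

For $|g-h|\le\alpha k$, use $\Lambda^{d/2}\le e^{(1-\varepsilon)ks}$ and Eq. (5). These terms sum to at most $e^{-5\varepsilon ks/6+o(k)}$.

For the remaining terms, $(\sqrt\Lambda\,\psi_{|g-h|})^d\le(768/\alpha)^{d/2}=e^{o(k)}$. Under $g\sim\pi$, the distance $|g-h|$ is a sum of independent indicators with total mean $2vk+o(k)$. By Hoeffding's inequality, these terms have $\pi$-mass at most $e^{-\beta^2k}$. This proves Eq. (9).

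Let $K_j$ be the posterior covariance of $h$. Then $\operatorname{tr}K_j\le k/4$, and

$$
\mathbb E\operatorname{tr}K_j=\tfrac12\mathbb E|h-h'|\ge(v-o(1))k .
$$

The conditional mean squared error on column $j$ is at least $\sigma_k(W^*)^2\operatorname{tr}K_j$. Equation (4) now gives the bound on $R$.

For $i\notin S_j$, the row $w_i^*$ is independent of $(h,h')$. Conditional independence of $h$ and $h'$ and Jensen's inequality give

$$
\Pr\{|\hat V_{ij}-w_i^*\cdot h|\le\sigma\}^2\le\Pr\{|w_i^*\cdot(h-h')|\le2\sigma\}\le o(1)+4\sigma\sqrt{2/(vk)}\to0 .
$$

Here we used Eq. (9) with $\beta=v$ and the density bound from Lemma 1. Since $d/n\to0$, it follows that $\mathbb ED\to1$.

(b) At least half of the users have at most $k/2$ ratings. Let $w$ be the true row of such a user. Let $P$ project onto a subspace of dimension $q=\lfloor k/2\rfloor$ that contains the columns of $H^*$ rated by this user and depends only on them. Revealing $Pw$, the other rows, and the noise can only help the estimator.

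Fix $P$ and put $\tau=\mathbb E\operatorname{tr}\operatorname{Cov}(w\mid Pw)$. The differential entropy of $w$ is zero. The chain rule and the Gaussian maximum-entropy bound give

$$
0\le\frac q2\ln\frac{2\pi e}{12}+\frac{k-q}2\ln\frac{2\pi e\,\tau}{k-q}.
$$

Since $q\le k-q$ and $2\pi e>12$, we obtain $\tau\ge12(k-q)/(2\pi e)^2\ge k/49$. An unrated column is independent of this conditional covariance and has second moment $\Sigma\succeq vI$. Each unrated entry of this user therefore has mean squared error at least $vk/49$. Thus $\mathbb ER^2\ge(1-o(1))vk/98\ge R_0^2/9$. ∎

The constant in $d_*$ is therefore exact. The requirement $N/n\gg k\ell^2$ for $R=o(R_0)$ is optimal up to logarithmic factors.

### D. Comparison with NMF

The true factors are feasible for NMF as well. Nevertheless, the NMF objective does not select them.

**Theorem 3.** *Let $d=o(k)$. W.h.p., simultaneously for all $\lambda_1,\lambda_2>0$, every global minimizer of masked NMF satisfies*

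$$
R(WH)\ge(1-o(1))R_0 .
$$

*This holds with or without the upper bound 1 on the entries of either factor.*

*Proof.* We first fit all the ratings exactly with nearly constant factors. Let $k'=\lfloor k/2\rfloor$, and let $E$ be an independent $n\times k'$ matrix of random signs. W.h.p.,

$$
\|E_{S_j}^\top u\|_1\ge k'/4\quad\text{for all }j\text{ and all unit vectors }u\in\mathbb R^d. \tag{10}
$$

Indeed, for fixed $u$, Khintchine's inequality places the mean of this norm in $[k'/\sqrt2,k']$. By sub-Gaussian concentration, the norm lies in $[k'/2,3k'/2]$ except with probability $2e^{-ck}$. Take a union bound over all $j$ and over a $1/8$-net of size $17^d$. On the whole sphere, the norm is then at most $12k'/7$, and hence at least $k'/2-3k'/14\ge k'/4$.

The left side of Eq. (10) is the support function of the convex set $E_{S_j}[-1,1]^{k'}$. This set therefore contains the ball of radius $k'/4$.

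Let $r_j=(Y_{ij}-|h_j^*|/2)_{i\in S_j}$. Given $h_j^*$, its coordinates are independent, centered, and sub-Gaussian with variance proxy $2k$. Hence $\|r_j\|^2=O(k(d+\ell))$ for all $j$ w.h.p. Put $a=((d+\ell)/k)^{1/4}=o(1)$. We can then solve $2aE_{S_j}x_j=r_j$ with $\|x_j\|_\infty=O(a)$. Define

$$
W^\circ=\mathbf 1\mathbf 1^\top+a\,[E,-E],\qquad h_j^\circ=\frac{|h_j^*|}{2k}\mathbf 1+\begin{pmatrix}x_j\\-x_j\end{pmatrix},
$$

padding the second terms with zeros if $k$ is odd. Both factors are nonnegative for large $k$, and $W^\circ H^\circ$ matches every observed rating. The product of their largest entries is $\theta=\rho/2+o(1)$.

Let $(W,H)$ be a minimizer, and let $\omega$ and $\chi$ be the root mean square entries of $W$ and $H$. Suppose that $\omega\chi>\theta$. Rescale $W^\circ$ and $H^\circ$ reciprocally so that their largest entries are $\omega$ and $\theta/\omega<\chi$. The rescaled pair is feasible, has zero residual, and has a smaller penalty. This is a contradiction. The nuclear norm therefore satisfies

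$$
\|WH\|_*\le\|W\|_F\|H\|_F\le(\rho/2+o(1))\,k\sqrt{nm}.
$$

On the other hand, deleting off-diagonal blocks cannot increase a nuclear norm. By the law of large numbers and Eq. (4),

$$
\|V^*\|_*\ge\frac{\mathbf 1^\top V^*\mathbf 1}{\sqrt{nm}}+\|P_nV^*P_m\|_*\ge\Big(\frac\rho2+\sqrt{\frac v{12}}-o(1)\Big)k\sqrt{nm}.
$$

Let $L$ be obtained from $V^*$ by replacing its nonzero singular values with 1. Then $\|L\|_F\le\sqrt k$, and

$$
\sqrt k\,\|V^*-WH\|_F\ge\langle L,V^*-WH\rangle\ge\|V^*\|_*-\|WH\|_* .
$$

Dividing by $\sqrt{knm}$ proves the theorem. ∎

Combining Theorems 1 and 3, for $(1+\varepsilon)d_*\le d=o(k)$ we obtain w.h.p.

$$
\frac{R_{\rm NBMF}^2}{R_{\rm NMF}^2}=O\Big(\frac{nk^2\ell}{N}\Big).
$$

Both methods use the same data and the same number of features, and neither output is clipped. The ratio tends to zero when $N/n\gg k^2\ell$, however the positive NMF penalties are tuned.

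### E. Exact recovery in one round

**Theorem 4.** *There is a constant $C_0$ with the following property. Suppose that $(1+\varepsilon)d_*\le d\le k$, $n\ge k^{C_0}$, and $m\ge nk^{C_0}$. Then w.h.p. the algorithm of Section III B returns $\hat H=H^*$ up to a permutation of the features, and*

$$
R(\hat W\hat H)^2\le(1+o(1))\,\sigma^2\,\frac{nk}{N}.
$$

*Proof.* For Steps 1–3, condition on a $W^*$ satisfying Eq. (4), and replace $\xi_{ij}$ by $\xi_{ij}\mathbf 1\{|\xi_{ij}|\le k\}$. W.h.p. this changes no rating. The noise remains centered, and now $|y_p|\le2k$.

*Step 1.* The mean of $\hat C$ is $W^*\Sigma W^{*\top}/n$ with its diagonal removed. Each summand has norm at most $4k^2n$, and both of its matrix second moments have norm at most $16k^4n$. The matrix Bernstein inequality [18] gives, w.h.p.,

$$
\|\hat C-W^*\Sigma W^{*\top}/n\|=O\big(k^2\sqrt{n\ell/m}+k^2/n\big)=o(1).
$$

The matrix $W^*\Sigma W^{*\top}/n$ has rank $k$, and its $k$th eigenvalue is at least $v/13$. By Wedin's theorem [19], the largest angle between the column spaces of $U$ and $W^*$ tends to zero. The singular values of

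$$
A=\frac{U^\top W^*}{\sqrt n}=\frac1n\sum_iu_iw_i^{*\top}
$$

therefore lie in $[1/4,\sqrt k]$. Condition on $U$, and note that $\sum_i\|u_i\|^2=nk$ and $\|u_i\|\le\sqrt n$.

*Step 2.* Summing $\bigotimes_{q\le p}(w^*_{i_q}\cdot h)u_{i_q}$ over all index tuples gives $n^p(Ah)^{\otimes p}$. Tuples with a repeated index contribute at most $6k^p(nk)(n\sqrt k)^{p-2}$ in Frobenius norm. Hence the mean of $x_1\otimes\dots\otimes x_p$ is within $O(k^6/n)$ of $\mathbb E_\pi(Ah)^{\otimes p}$. Its expected squared norm is $O(k^{12})$ by Maclaurin's inequality. By Chebyshev's inequality, all four moments of $Ah$ are estimated to within $O(k^6/n+k^7/\sqrt m)$ w.h.p.

With exact moments, $\mu=\rho A\mathbf 1$ and $K=vAA^\top$. The matrix $\sqrt v\,K^{-1/2}A$ is orthogonal; call its columns $o_l^*$. Independence of the coordinates of $h$ gives

$$
Q=\frac{1-2\rho}{\sqrt v}\sum_l(\zeta\cdot o_l^*)\,o_l^*o_l^{*\top}\quad(\rho<1/2),\qquad
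Q=-2\sum_l(o_l^{*\top}\Gamma o_l^*)\,o_l^*o_l^{*\top}\quad(\rho=1/2).
$$

In both cases, the coefficients in parentheses are independent standard Gaussians. They are pairwise separated by $k^{-3}$ with probability $1-O(1/k)$. Exact moments thus give $\hat A=A$ up to the order of the columns, since $A^{-1}\mu=\rho\mathbf 1$ fixes the signs.

Now consider the estimated moments. The spectrum of the exact $K$ lies in $[v/16,k]$, and $\|\zeta\|,\|\Gamma\|_F\le2k$ w.h.p. Step 2 consists of a bounded number of tensor contractions, square roots and inverses, and one diagonalization with eigenvalue gaps $\Omega(k^{-3})$. Each operation amplifies a sufficiently small inverse-polynomial error by at most $k^{O(1)}$. For the diagonalization, this is the Davis–Kahan theorem [19]. After relabeling the features, which leaves $\Sigma$ unchanged,

$$
\|\hat A-A\|\le k^{O(1)}(n^{-1}+m^{-1/2}),
$$

where the exponent is an absolute constant.

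*Step 3.* The vector averaged for user $i$ has mean

$$
\frac{nA\Sigma w_i^*-u_i\,w_i^{*\top}\Sigma w_i^*}{n-1}=A\Sigma w_i^*+O(k^2/\sqrt n)
$$

and expected squared norm $O(nk^5)$. A coordinate of a block average lies within two standard deviations of its mean with probability at least $3/4$. The median fails to do so with probability at most $e^{-3\ell}$. A union bound gives sampling error $O(k^3\sqrt{n/m})$ for all users. For $C_0$ large enough,

$$
\max_i\|w_i^{(0)}-w_i^*\|_1\le k^{O(1)}\big(n^{-1/2}+\sqrt{n/m}\big)\le\frac{\sigma^2}{4k^2}. \tag{11}
$$

*Step 4.* We return to the original, unconditioned model. Since $d\le k$, Eq. (11) implies $|f_j(W^{(0)},g)-f_j(W^*,g)|\le\sigma^2$ for all $j$ and $g$. A wrong ground state $g$ would therefore satisfy $f_j(W^*,g)\le f_j(W^*,h_j^*)+2\sigma^2$. This event does not involve $W^{(0)}$. Given $h_j^*=h\in\mathcal H$, Markov's inequality and the noise average in Theorem 1 bound the probability that such a $g$ exists by

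$$
e^{1/2}\sum_{g\ne h}\frac{\pi(g)}{\pi(h)}\,\mathbb E\exp\Big[-\frac{\|W^*_{S_j}(g-h)\|^2}{8\sigma^2}\Big]\le e^{1/2-ck^{\gamma/2}},
$$

where we used Lemma 1. A union bound over the items gives $\hat H=H^*$ w.h.p.

*Step 5.* Let $H_i$ consist of the columns of $H^*$ rated by user $i$. The fitted ratings are the projection of the observed ratings onto the convex set $H_i^\top[0,1]^k$, which contains the noiseless ratings. Thus $\|H_i^\top(\hat w_i-w_i^*)\|$ is at most the norm of the noise projected onto the range of $H_i^\top$. This range has dimension at most $k$, so w.h.p.

$$
\sum_i\|H_i^\top(\hat w_i-w_i^*)\|^2\le(1+o(1))\sigma^2nk .
$$

User $i$ rates each item independently with probability $d/n$. By Eq. (4), after normalization by the mean $(d/n)H^*H^{*\top}$, each summand of $H_iH_i^\top$ has norm $O(nk/N)=o(1/\ell)$. The matrix Chernoff inequality [18] gives $H_iH_i^\top\succeq(1-o(1))(d/n)H^*H^{*\top}$ for all $i$ w.h.p. Consequently,

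$$
\|(\hat W-W^*)H^*\|_F^2\le(1+o(1))\sigma^2n^2k/d .
$$

Dividing by $nm$ completes the proof. ∎

The final prediction is the one that least squares would produce if $H^*$ had been supplied. Its squared error is smaller than $\sigma^2(n+m)k/N$ by a factor of about $m/n$. This does not contradict the minimax lower bound of Ref. [9], which allows a worst-case real factor.

### F. Limitations

The theorems concern a planted model with known $k$, $\rho$, and $\sigma$, and convergence to the threshold may be slow. They make no claim about the datasets of Ref. [5], where the average user had fewer than $k$ ratings in the default setting. Theorem 1 does not assert that alternating updates from a random start reach a low objective value. Theorem 3 concerns global minimizers, not early-stopped or post-processed NMF. Theorem 4 assumes exact Ising ground states, and its exponent $C_0$ has not been optimized. It reduces the number of communication rounds to one but does not bound the running time of the Ising machine.

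## V. Conclusions

We showed that collaborative filtering with a planted binary factor has a sharp threshold at $2ks/\ln(k/\sigma^2)$ ratings per item. The masked NBMF objective attains this threshold with a nearly optimal number of ratings per user. At the same sparsity, regularized NMF does no better than user and item offsets. The resistance to overfitting suggested in Ref. [5] thus produces an unbounded gap in RMSE in this model.

For large catalogs, one batch of Ising problems suffices for exact recovery of the binary factor. It remains open whether one round is enough when each user supplies only $k$ ratings, up to logarithmic factors.
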